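# Multi-soliton mappings for integrable fractional nonlinear wave equations via Fourier neural operators of polylogarithmic size

Claude

*Autonomous unpublished manuscript*

**Abstract:** Zhong and Yan showed numerically that a Fourier neural operator (FNO) can learn how one fixed soliton depends on the order $\epsilon$ of the integrable fractional Korteweg–de Vries (fKdV), nonlinear Schrödinger (fNLS), modified KdV (fmKdV) and sine-Gordon (fsineG) equations. We prove error bounds for the larger mapping that takes both $\epsilon$ and a multi-soliton initial profile to the solution. For fKdV, a single FNO with $O(\log^4(1/\delta))$ nonzero parameters has uniform error $\delta$ for all $\epsilon\in[0,1]$ and all multi-solitons with spectral parameters in a fixed compact interval of $(0,\infty)$. The bound is independent of the number of solitons, their positions and the spacing of their eigenvalues. The same holds for positive fmKdV multi-solitons and fsineG multi-kinks. For fNLS with spectrum on finitely many segments, and for mixed polarities, $O((N+\log(1/\delta))^4)$ parameters suffice for $N$ solitons. Loss minimization on $m$ samples gives mean error $1/m$ up to logarithms, which is optimal up to logarithms. We also show that neither the fKdV nor the fNLS spectral restriction can simply be dropped.

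*Keywords:* Integrable fractional equations; Fourier neural operator; multi-soliton mapping; activation function; sample complexity

## 1 Introduction

The inverse scattering transform (IST) solves several basic nonlinear wave equations and describes the interaction of any number of their solitons. Ablowitz, Been and Carr [1,2] extended it to equations of fractional order. Their fKdV equation is
$$u_t-4L^A|4L^A|^\epsilon u_x=0,\qquad L^A=-\tfrac14\partial_x^2-u+\tfrac12u_x\int_x^\infty dy,$$
and the fNLS, fmKdV and fsineG equations are built similarly. Fractional multi-solitons were studied in [3,4].

The order $\epsilon$ enters only through the evolution of the scattering data. Write the eigenvalue as $k=iz$ with $\operatorname{Re}z>0$. The corresponding soliton carries the phase
$$\theta(z)=zx+\omega_\epsilon(z)t,\qquad
\omega_\epsilon(z)=\begin{cases}-\frac12(2z)^{3+2\epsilon},&\text{fKdV, fmKdV},\\ -2iz^2|2z|^\epsilon,&\text{fNLS},\\ \frac12(2z)^{2\epsilon-1},&\text{fsineG}.\end{cases}\tag{1}$$

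Neural operators approximate mappings between function spaces. Zhong and Yan [6] trained the FNO of [5] on the mapping from $\epsilon$ to one fixed soliton of each equation. With 1000 samples they reported relative errors of about $10^{-3}$, and about $10^{-4}$ for fsineG. They also proposed the activation $x\tanh x$. That study and the related one [7] are numerical, and in [6] a different soliton requires new training.

On the theoretical side, FNOs are universal [8], but general smooth operators can require exponentially large networks [9]. Algebraic bounds are known for particular equations [8], and polynomial sample complexity was recently proved for broad classes of dissipative equations [10]. Polylogarithmic network sizes are known for analytic functions of a fixed number of variables [11], for transport problems with few parameters [12], and for elliptic equations with analytic coefficients [13]. Multi-solitons have an unbounded number of parameters. For example, the experiments in [14] treat KdV $N$-solitons as a family of dimension $2N$. We know of no earlier polylogarithmic bound that is uniform in $N$, even for $\epsilon=0$.

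We obtain such a bound by making the network carry out a local IST that never computes eigenvalues. The following ingredients come from earlier work.

- The Toeplitz description of the flows goes back to Segal and Wilson [15]; see also Kotani [16].
- Uniform bounds for reflectionless Schrödinger potentials, and their parametrization by measures, are due to Lundina and Marchenko [17].
- The use of the zero Fourier mode alone follows [18], and matrix inversion inside a network follows [19].

Section 2 states the main theorem and constructs the network from four spectral properties. Section 3 verifies these properties for each equation. Section 4 examines the activation, the number of samples and the spectrum, and Section 5 concludes.

## 2 FNO methodology

Fix $D=[-L,L]\times[-T,T]$. The positive constants $c,C$ may change from line to line. They depend on $D$, the equation, the spectral set, the activation and the retained Fourier modes, but never on the individual solution.

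### 2.1 The FNO architecture

The input channels are $\epsilon$, the real and imaginary parts of $q_0(x)=q(x,0)$, and the coordinates $x,t$. An FNO $\mathcal G_\Theta$ consists of a pointwise affine lifting, the layers
$$v_{l+1}=\sigma\big(\mathsf W_lv_l+\mathsf b_l+\mathcal F^{-1}(\mathsf V_l\cdot\mathcal Fv_l)\big),$$
and a pointwise affine output map. Here $\mathcal F$ gives the Fourier coefficients on $D$ for a fixed finite set of modes containing zero. The *size* is the number of nonzero parameters.

Unless stated otherwise, $\sigma$ is Lipschitz, $C^3$ and not affine. This includes $x\tanh x$, Swish, Sigmoid and Gelu.

### 2.2 The choice of soliton data

We write $q$ for the solution of fKdV, fNLS or fmKdV, and $q=u_x/2$ for fsineG.

**The positive class $\mathcal P$.** Let $\Lambda=[\kappa_-,\kappa_+]\subset(0,\infty)$. Take any finite number of distinct $\kappa_j\in\Lambda$ and any $a_j^\circ>0$. Put
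$$a_j=a_j^\circ e^{-\theta(\kappa_j)},\qquad A_{jk}=\frac{a_ja_k}{\kappa_j+\kappa_k}.$$
The solutions are
$$q=2\partial_x^2\log\det(I+A)\quad\text{(fKdV)},\qquad q=2a^T(I+A^2)^{-1}a\quad\text{(fmKdV, fsineG)}.\tag{2}$$
For fKdV these are all the multi-solitons with spectral parameters in $\Lambda$.

**The general class $\mathcal S_N$** (fNLS, fmKdV, fsineG). Take at most $N$ distinct $z_j\in\Lambda$ and arbitrary $b_j\ne0$. For fNLS, $\Lambda$ is any finite union of disjoint closed segments or points in $\operatorname{Re}z>0$. For the other two equations, $\Lambda=[\kappa_-,\kappa_+]$ and the $b_j$ are real.

Set $\eta_j=\operatorname{Re}z_j$, $v_j=(b_je^{\theta(z_j)},e^{-\theta(z_j)})^T$ and $\chi^{(0)}=I$. The dressing formulas [20] are
$$\chi^{(j)}(z)=\Big(I-\frac{2\eta_jP_j}{z+\bar z_j}\Big)\chi^{(j-1)}(z),\qquad q=4\sum_j\eta_j(P_j)_{12},\tag{3}$$
where $P_j$ is the orthogonal projection onto $y_j=\chi^{(j-1)}(z_j)v_j$.

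The four solitons of [6] are one-soliton cases of (2) and (3). We put
$$\nu=1\ \text{ for }\mathcal P,\qquad \nu=N\ \text{ for }\mathcal S_N.$$

**Theorem 1.** *Fix one of these equations and classes. There is $C_0$ with the following property. For $0<\delta<1/2$ and $n=\nu+\lceil\log(1/\delta)\rceil$, some FNO with*
$$\text{depth}\le C_0n,\quad\text{width}\le C_0n^3,\quad\text{size}\le C_0n^4,\quad|\Theta|_\infty\le e^{C_0n^4}\tag{4}$$
*satisfies*
$$\sup_D|\mathcal G_\Theta(\epsilon,q_0)-q|\le\delta$$
*for all $\epsilon\in[0,1]$ and all solutions in the class. For fsineG and the class $\mathcal P$, the same holds with $q$ replaced by the multi-kink $u$, shifted by a multiple of $2\pi$ so that $u(0,0)\in[0,2\pi)$.*

The network sees $q_0$ only on $[-L,L]$, and the solitons may lie anywhere on the line. By continuity, the bound passes to locally uniform limits of these solutions, such as soliton gases.

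In the setting of [6], $q_0$ is fixed and is the $t=0$ slice of every sample. Given the law (1), one exact sample therefore yields the whole mapping $\epsilon\mapsto q$ to any accuracy.

### 2.3 Four spectral properties

On $\Lambda$ we have $\omega_\epsilon=\omega_0e^{\epsilon\ell}$, with $\omega_0$ and $\ell$ holomorphic near $\Lambda$. For fNLS this holds because $\bar z$ agrees with an affine function of $z$ on each segment. Extend $\omega_\epsilon$ to a neighbourhood of $S=\Lambda\cup(-\bar\Lambda)$ by $\omega_\epsilon(z)=-\overline{\omega_\epsilon(-\bar z)}$.

Let $O_r=\{z:\operatorname{dist}(z,S)\le r\}$. Fix $r$ so small that $O_{2r}$ lies in this neighbourhood, avoids the imaginary axis and keeps the components of $S$ apart. Put $\Gamma=\partial O_r$.

Section 3 assigns to each solution a rational $2\times2$ matrix $\chi(z;x,t)$ whose determinant is independent of $(x,t)$. Let $\circ$ denote evaluation at $(0,0)$. Take $p=1$ for fKdV and $p=0$ otherwise, and set
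$$Y=\chi(\chi^\circ)^{-1},\qquad X=\chi e^{\theta\sigma_3}(\chi^\circ)^{-1},\qquad R=z^p\chi\sigma_3\chi^{-1},$$
where $\sigma_3=\operatorname{diag}(1,-1)$. Thus $\det X=\det Y=1$. We shall verify the following, uniformly in $(x,t)\in D$ and $\epsilon\in[0,1]$.

**(H1)** $X$ is holomorphic near $O_{2r}$. All finite poles of $Y$ and $R$ lie in $S$. At infinity, $Y$ is holomorphic and has first row $\mathbf e=(1,0)$.

**(H2)** $\|Y\|+\|R\|\le e^{C\nu}$ on $\Gamma\cup\partial O_{2r}$.

**(H3)** $\operatorname{Re}q_0$ and $\operatorname{Im}q_0$ extend holomorphically to $|\operatorname{Im}x|\le c/\nu$, with bound $C\nu$.

**(H4)** We have
$$q=\frac1{2\pi i}\oint_\Gamma(2z)^pR_{12}\,dz,\tag{5}$$
and the expansion of $R$ at infinity obeys one of two classical recursions, in which primes denote $x$-derivatives.

For $p=1$ it is the Gelfand–Dickey recursion:
$$R=\begin{pmatrix}-G'/2&G\\(z^2-q)G-G''/2&G'/2\end{pmatrix},\qquad G=\sum_{k\ge0}G_kz^{-2k},\qquad G_0=1,$$
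$$2G_{k+1}=-\sum_{j=1}^kG_jG_{k+1-j}+\sum_{j=0}^k\big(qG_jG_{k-j}+\tfrac12G_jG_{k-j}''-\tfrac14G_j'G_{k-j}'\big).\tag{6}$$

For $p=0$ it is the AKNS recursion:
$$R=\sum_{k\ge0}\begin{pmatrix}E_k&F_k\\\tilde F_k&-E_k\end{pmatrix}z^{-k},\qquad E_0=1,\quad F_0=\tilde F_0=0,$$
$$\begin{gathered}F_{k+1}=\tfrac12F_k'+qE_k,\qquad\tilde F_{k+1}=-\tfrac12\tilde F_k'-\bar qE_k,\\
2E_{k+1}=-\sum_{j=1}^k(E_jE_{k+1-j}+F_j\tilde F_{k+1-j}).\end{gathered}\tag{7}$$

### 2.4 Construction of the network

We prove the assertion of Theorem 1 about $q$, assuming (H1)–(H4). It suffices to obtain error $e^{C\nu-cn}$ with bounds of the form (4) whenever $n/\nu$ exceeds a large constant. One then replaces $n$ by a constant multiple of $\nu+\lceil\log(1/\delta)\rceil$.

We use two classical facts.

First, the Cauchy projection $\Pi$ is bounded on $L^2(\Gamma)$. It fixes functions holomorphic inside $\Gamma$, and annihilates functions that are holomorphic outside and vanish at infinity.

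Second, let $I_n$ be interpolation at $n+1$ Fekete points of $O_r$. The proof of the Bernstein–Walsh theorem [21, §6.3] gives
$$\sup_{O_r}|F-I_nF|\le Ce^{-cn}\sup_{O_{2r}}|F|\tag{8}$$
for $F$ holomorphic near $O_{2r}$. The Lagrange polynomials of these nodes are bounded by 1 on $O_r$.

**Step 1: a stable linear equation.** Put
$$g=\chi^\circ e^{-\theta\sigma_3}(\chi^\circ)^{-1}=\cosh\theta\,I-z^{-p}\sinh\theta\,R^\circ.$$
Then $Xg=Y$. By (H2) and the maximum principle, $\|X\|\le e^{C\nu}$ on $O_{2r}$. By (H1), the first row $\tau$ of $X$ solves
$$\Pi(\tau g)=\mathbf e.\tag{9}$$

Let $h$ be a polynomial row. The function $(hg-\Pi(hg))Y^{-1}$ is holomorphic outside $\Gamma$ and vanishes at infinity. Since $gY^{-1}=X^{-1}$, we get
$$hX^{-1}=\Pi\big(\Pi(hg)Y^{-1}\big).$$
Hence, in $L^2(\Gamma)$,
$$e^{-C\nu}\|h\|\le\|\Pi(hg)\|\le e^{C\nu}\|h\|.\tag{10}$$
Finally, $R=XR^\circ X^{-1}$ turns (5) into
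$$q=\frac1{2\pi i}\oint_\Gamma(2z)^p\,\tau R^\circ(-\tau_2,\tau_1)^T\,dz.\tag{11}$$

Steps 2–4 approximate (11) using only affine maps, products and one average over $D$. Complex numbers are stored as real pairs.

**Step 2: Taylor coefficients of $q_0$.** Form $x^jq_0(x)$ for $0\le j\le n^3$, using $O(\log n)$ layers, and average with the zero Fourier mode. These moments determine the Legendre projection of $q_0$ of degree $n^3$. One linear map gives the Taylor coefficients of this projection at 0 through order $4n$. It has $O(n^4)$ entries, each bounded by $e^{Cn^3}$.

By (H3) and Bernstein's approximation theorem, the $l$th Legendre coefficient of $q_0$ is at most $C\nu^2e^{-cl/\nu}$. By Markov's inequality, the $k$th derivative of the normalized Legendre polynomial is at most $(Cl)^{2k+1}$. For $k\le4n$, the error in the $k$th Taylor coefficient is therefore at most
$$\sum_{l>n^3}Cn^2e^{-cl/n}(Cl)^{8n+1}\le e^{-cn^2}.\tag{12}$$

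**Step 3: Laurent coefficients of $R^\circ$.** The coefficient of $z^{-k}$ involves at most $k$ derivatives of $q_0$. Running (6) or (7) on polynomials in $x$ truncated at degree $4n$ thus gives the coefficients of $R^\circ$ down to $z^{-4n}$. There are $O(n)$ stages, each with $O(1)$ layers and $O(n^3)$ scalar operations.

To control errors, use the submultiplicative norm $\sum_j|f_j|(c/n)^j$ on truncated polynomials, with $c$ small. By (H3), the Taylor polynomial of $q_0$ has norm at most $Cn$. Differentiation has norm at most $Cn^2$. The largest norm $d_k$ at stage $k$ satisfies $d_0=1$ and
$$d_{k+1}\le\sum_{j=1}^kd_jd_{k+1-j}+Cn^4\sum_{j=0}^kd_jd_{k-j}.$$
For large $n$, induction gives $d_k\le n^{5(2k-1)}$ for $1\le k\le4n$.

This bound also holds for all complex inputs within distance 1 of the true one, with $q$ and $\bar q$ treated as independent. Cauchy's estimate then gives a local Lipschitz constant $e^{Cn\log n}$. By (12), the computed Laurent coefficients have error at most $e^{-cn^2}$.

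**Step 4: solving (9).** Evaluate $\cosh\theta$ and $z^{-p}\sinh\theta$ at the Fekete points, truncating each exponential series, including that of $e^{\epsilon\ell}$, after $n$ terms. This takes $O(n^2)$ operations in $O(n)$ layers and has error at most $C^n/n!$. Let $\mathsf c_n,\mathsf s_n$ interpolate the computed values. By (8),
$$g_n=\mathsf c_nI-\mathsf s_nR^\circ\quad\text{satisfies}\quad\sup_\Gamma\|g_n-g\|\le e^{C\nu-cn}.$$

For $\deg h\le n$, the row $hg_n$ is rational and its finite poles lie inside $\Gamma$. Hence $\Pi(hg_n)$ is its polynomial part at infinity. This part has degree at most $2n+2$ and involves only the coefficients found in Step 3.

Let $M$ be the computed matrix of $h\mapsto\Pi(hg_n)$ in polynomial bases orthonormal in $L^2(\Gamma)$. Forming it takes $O(n^3)$ operations. Changes to and from monomial bases have norm at most $e^{Cn}$, by Cauchy's estimate on a disc inside $\Gamma$. The errors of Step 3 thus remain negligible, and
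$$\|Mh-\Pi(hg)\|\le e^{C\nu-cn}\|h\|.$$
By (10), the singular values of $M$ lie in $[e^{-C_1\nu},e^{C_1\nu}]$ for a fixed $C_1$.

Put $M^+=(M^*M)^{-1}M^*$. Since
$$M^+\mathbf e-I_n\tau=M^+(\mathbf e-MI_n\tau),$$
equations (8) and (9) give $\|M^+\mathbf e-\tau\|\le e^{C\nu-cn}$.

To avoid division, let $\gamma=e^{-2C_1\nu}$ and $E=I-\gamma M^*M$. Compute
$$\tau^{(n)}=\gamma\prod_{j=0}^{n-1}(I+E^{2^j})M^*\mathbf e=(I-E^{2^n})M^+\mathbf e.$$
Here $\|E^{2^n}\|\le\exp(-2^ne^{-4C_1\nu})\le e^{-n}$, so $\|\tau^{(n)}-\tau\|\le e^{C\nu-cn}$. The computation uses $O(n)$ matrix products, each with $O(n^3)$ operations in $O(1)$ layers.

Substitute $\tau^{(n)}$ in (11). The integral becomes the coefficient of $z^{-1}$ at infinity of a rational function, which Step 3 allows us to evaluate in $O(n^2)$ operations. By Cauchy–Schwarz, the result differs from $q$ by at most $e^{C\nu-cn}$.

**Step 5: conversion to an FNO.** Write each product as $ab=((a+b)^2-(a-b)^2)/4$. We obtain a circuit of affine maps, identity gates, squaring gates and one average. It has depth $O(n)$, width $O(n^3)$ and $O(n^4)$ nonzero coefficients. All its values and coefficients are at most $B_*=e^{Cn^3}$.

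Choose $s_1,s_2$ with $\sigma'(s_1)\ne0$ and $\sigma''(s_2)\ne0$. Following a standard device [22], replace the two kinds of gate by
$$\frac{\sigma(s_1+\lambda y)-\sigma(s_1)}{\lambda\sigma'(s_1)},\qquad
\frac{\sigma(s_2+\lambda y)+\sigma(s_2-\lambda y)-2\sigma(s_2)}{\lambda^2\sigma''(s_2)}.$$
For $|y|\le2B_*$ and $\lambda B_*\le1$, these differ from $y$ and $y^2$ by at most $C\lambda B_*^3$.

Each layer amplifies errors by at most $B_*^C$. Choosing $\lambda=e^{-Cn^4}$ with $C$ large keeps the accumulated error below $e^{-n}$ in every layer. The outer affine combinations are absorbed in the next layer, which increases the size by a constant factor. This gives (4). ∎

## 3 Multi-soliton mappings of the four equations

We now verify (H1)–(H4). For a column $y$, write $y^\sharp=(-y_2,y_1)$. If $\chi$ has columns $\alpha,\beta$, then
$$\chi\operatorname{diag}(\lambda_1,\lambda_2)(\chi^\circ)^{-1}=\frac{\lambda_2\beta(\alpha^\circ)^\sharp-\lambda_1\alpha(\beta^\circ)^\sharp}{\det\chi}.\tag{13}$$

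### 3.1 Fractional KdV equation

Let $K=\operatorname{diag}(\kappa_j)$, $\Omega=\operatorname{diag}(\omega_\epsilon(\kappa_j))$ and $\psi=(I+A)^{-1}a$. We have
$$KA+AK=aa^T=-A_x,\qquad A_t=-\Omega A-A\Omega.$$
Multiply $(I+A)\psi=a$ by $\psi^TK^{-1}$ and put $s=a^TK^{-1}\psi$. This gives
$$\psi^TK^{-1}\psi=s-\tfrac12s^2\le\tfrac12,\qquad\text{so}\qquad|\psi|^2\le\kappa_+/2.\tag{14}$$
With $Z=(A-I)(A+I)^{-1}$ and $w=a^T\psi$, differentiation yields
$$\psi_x=ZK\psi,\quad\psi_t=Z\Omega\psi,\quad q=-2w_x=4\psi^TK\psi,\quad w_t=-2\psi^T\Omega\psi.\tag{15}$$

Since $A$ is positive definite, $\|Z\|\le1$. Also $Z_t=2(I+A)^{-1}A_t(I+A)^{-1}$ has norm at most $4\|\Omega\|$. Writing $\Phi_j=(\psi_j,\psi_{j,x})^T$, we obtain on $D$
$$\sum_j|\Phi_j|^2+|q|+|q_{tt}|+|w-w^\circ|\le C.\tag{16}$$
This constant depends neither on the number of solitons nor on $\kappa_-$.

The Kay–Moses formulas [23] state that $\psi_{xx}=(K^2-q)\psi$ and that
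$$f(z)=1-\sum_j\frac{a_j\psi_j}{z+\kappa_j}\quad\text{solves}\quad f_{xx}-2zf_x+qf=0.\tag{17}$$
Take $\beta=(f,f_x-zf)^T$, $\alpha(z)=\beta(-z)$ and $\chi=(\alpha,\beta)$. Evaluating the Wronskian at $x=+\infty$ gives $\det\chi=-2z$. Moreover,
$$\beta(\kappa_j)=\Phi_j/a_j,\qquad\operatorname{Res}_{\kappa_j}\alpha=a_j\Phi_j.$$
Since $a_j/a_j^\circ=e^{-\theta(\kappa_j)}$, formula (13) gives
$$\operatorname{Res}_{\kappa_j}X=0,\qquad\operatorname{Res}_{\kappa_j}Y=-\frac{\sinh\theta(\kappa_j)}{\kappa_j}\Phi_j(\Phi_j^\circ)^\sharp,\qquad\operatorname{Res}_{\kappa_j}R=\Phi_j\Phi_j^\sharp.$$

All three matrices are even in $z$, and $Y,R$ have no pole at zero. Direct multiplication gives the form of $R$ in (H4), with
$$G=f(z)f(-z)=1+\sum_j\frac{2\kappa_j\psi_j^2}{z^2-\kappa_j^2}.\tag{18}$$
This proves (5), and $R^2=z^2I$ gives (6).

The polynomial parts of $Y$ and $R$ at infinity are, respectively,
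$$\begin{pmatrix}1&0\\w-w^\circ&1\end{pmatrix},\qquad\begin{pmatrix}0&1\\z^2-q/2&0\end{pmatrix}.$$
Thus (H1) holds. By (16) and Cauchy–Schwarz, the norms of all residues have a bounded sum, which proves (H2).

Finally, $\psi_{xx}=(K^2-4\psi^TK\psi)\psi$ is a polynomial system for $(\psi,\psi_x)$. On a fixed complex Euclidean ball, its bound and Lipschitz constant depend only on $\kappa_+$. Picard iteration from each real $x$ proves (H3).

### 3.2 Fractional NLS equation

Let $\chi$ be the last matrix in (3). The dressing theorem [20] states that $\chi e^{zx\sigma_3}$ solves
$$\Psi_x=(z\sigma_3+Q)\Psi,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},$$
and likewise for each partial product. Also
$$\det\chi=B(z)=\prod_j\frac{z-z_j}{z+\bar z_j},\qquad\chi(-\bar z)^*\chi(z)=I,\qquad\ker\chi(z_j)=\mathbb Cv_j.$$

The residue of $(\chi^\circ)^{-1}$ at $z_j$ has range $\mathbb Cv_j^\circ$, and $e^{\theta(z_j)\sigma_3}v_j^\circ=v_j$. Hence $X$ is regular at $z_j$. It is regular at $-\bar z_j$ because $X(z)=\operatorname{adj}(X(-\bar z)^*)$. Together with $Y(\infty)=I$, this proves (H1).

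On the two contours, each factor in (3) and its inverse have norm at most $C$. This gives (H2) with $\nu=N$. Property (H4) follows from
$$R=\sigma_3+Q/z+O(z^{-2}),\qquad R_x=[z\sigma_3+Q,R],\qquad R^2=I.$$

For (H3), put $Q_j=-2\sum_{i<j}\eta_i[P_i,\sigma_3]$. Since $y_{j,x}=(z_j\sigma_3+Q_j)y_j$, the projections satisfy
$$P_{j,x}=(I-P_j)(z_j\sigma_3+Q_j)P_j+P_j(\bar z_j\sigma_3-Q_j)(I-P_j).$$
On $\max_j\|P_j\|\le2$, this polynomial system has bound and Lipschitz constant at most $CN$. Picard iteration gives a strip of width $c/N$ on which $\|Q\|\le CN$.

### 3.3 Fractional mKdV equation

Section 3.2 did not use the particular form of $\omega_\epsilon$, so it also covers $\mathcal S_N$ for fmKdV. For $\mathcal P$ we must improve (H2) and (H3) to $\nu=1$.

In (3) take $z_j=\kappa_j$ and $b_j=1/((a_j^\circ)^2B'(\kappa_j))$. Replace $\chi$ by $\chi\operatorname{diag}(1/B,1)=(\alpha,\beta)$. This has determinant 1 and leaves $X,Y,R$ unchanged. With $\Phi_j=a_j\beta(\kappa_j)$, the kernel condition and the symmetry give
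$$\alpha(z)=\binom10-\sum_j\frac{a_j\Phi_j}{z-\kappa_j},\qquad\beta(z)=\binom{-\alpha_2(-z)}{\alpha_1(-z)}.$$

Let $\phi^{(1)},\phi^{(2)}$ collect the first and second components of the $\Phi_j$. Evaluating $\beta$ at the $\kappa_j$ gives $\phi^{(1)}=-A\phi^{(2)}$ and $\phi^{(2)}=a+A\phi^{(1)}$. Therefore
$$q=-2\lim_{z\to\infty}z\beta_1=2a^T(I+A^2)^{-1}a=2\sum_j|\Phi_j|^2\le2\kappa_+.\tag{19}$$
The last step uses $(I+A^2)^{-1}\le2(I+A)^{-2}$ and (14). In particular, this is the solution (2).

By (13), the residues of $Y$ and $R$ at $\kappa_j$ are $-2\sinh\theta(\kappa_j)\Phi_j(\Phi_j^\circ)^\sharp$ and $2\Phi_j\Phi_j^\sharp$. By symmetry, those at $-\kappa_j$ have the same norms. Hence (19) gives (H2) with $\nu=1$.

The system $\Phi_{j,x}=(\kappa_j\sigma_3+Q)\Phi_j$, with $q=2\sum_j\Phi_j^T\Phi_j$, gives (H3) by the same Picard argument as in Section 3.1.

### 3.4 Fractional sine-Gordon equation

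Sections 3.2 and 3.3 apply unchanged to $q=u_x/2$. It remains to recover $u$ itself for multi-kinks.

With our normalization, $u(x,0)$ is uniformly bounded and holomorphic near $[-L,L]$. Step 2, taken one order further, therefore gives $u^\circ$ and the Taylor coefficients of $q_0$.

At $z=0$ we have $\chi_x=Q\chi$, and the limit of $\chi$ as $x\to-\infty$ is independent of $t$. Thus $Y(0)$ is a rotation. By Cauchy's formula, its first row is
$$\Big(\cos\frac{u-u^\circ}2,\ \sin\frac{u-u^\circ}2\Big)=\mathbf e-\frac1{2\pi i}\oint_\Gamma\tau g\,\frac{dz}z.\tag{20}$$
Replacing the integrand by $\tau^{(n)}g_nI_n(1/z)$ evaluates (20) to accuracy $Ce^{-cn}$ from the coefficients in Step 3.

To determine the winding, note that $u=\text{const}-4\operatorname{tr}\arctan A$. Hence
$$u_x=8\operatorname{tr}\big(KA(I+A^2)^{-1}\big),\qquad u_t=8\operatorname{tr}\big(\Omega A(I+A^2)^{-1}\big).$$
The matrix $A(I+A^2)^{-1}$ is positive definite, so $|u_t|\le Cu_x\le C$ by (19).

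Divide the segment from $(0,0)$ to $(x,t)$ into a fixed number of equal pieces, on each of which $|\Delta u|\le1$. Each $\sin(\Delta u/2)$ is bilinear in two values of (20) and has modulus below $1/2$. Apply $n$ terms of the arcsine series and add the increments. This gives $u$ with error $Ce^{-cn}$, at a constant multiple of the previous cost. Step 5 now completes the proof of Theorem 1. ∎

## 4 Critical factors in the FNO scheme

### 4.1 The influence of the activation function

The activation was used only in Step 5. Thus $x\tanh x$, Swish, Sigmoid and Gelu all give (4), with different constants.

Relu represents the identity exactly. It approximates the square on $[0,1]$ to accuracy $\lambda$ with $O(\log(1/\lambda))$ parameters and layers [24]. Taking $\lambda=e^{-Cn^4}$ for each of the $O(n^4)$ rescaled gates gives the error bound of Theorem 1 with size $O(n^8)$.

### 4.2 The influence of the number of samples

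Draw $m\ge2$ independent inputs $(\epsilon,q_0)$ from any distribution on one of our classes, together with the exact solutions. Use the truncated relative loss
$$\ell_\Theta=\min\Big\{1,\frac{\|\mathcal G_\Theta(\epsilon,q_0)-q\|_2}{\max(\|q\|_2,1/m)}\Big\},$$
where $\|\cdot\|_2$ is the normalized $L^2(D)$ norm. Let $\mathcal J(\Theta)$ be its sample mean. Let $\mathcal N$ consist of all FNOs satisfying (4) with $n=\nu+\lceil2\log m\rceil$.

**Theorem 2.** *We have $\min_{\mathcal N}\mathcal J\le1/m$. For $s>0$, with probability at least $1-e^{-s}$, every $\Theta\in\mathcal N$ satisfies*
$$\mathbb E\ell_\Theta\le2\mathcal J(\Theta)+C\,\frac{(\nu+\log m)^9+s}{m}.$$

*Proof.* The first claim is Theorem 1 with $\delta=m^{-2}$.

The inputs are bounded by $C\nu$, and each of the $O(n)$ layers has Lipschitz constant at most $e^{Cn^4}$. The output is therefore $e^{Cn^5}$-Lipschitz in the parameters. Choose the $O(n^4)$ nonzero entries among $O(n^7)$ positions and discretize their values. This gives an $m^{-2}$-net of $\mathcal N$ in the uniform norm with at most $e^{Cn^9}$ elements.

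For each element, Chernoff's inequality gives
$$\Pr\{\mathcal J\le\tfrac12\mathbb E\ell\}\le e^{-m\mathbb E\ell/8}.$$
A union bound proves the estimate on the net. Passing to a nearest net element changes every loss by at most $1/m$. ∎

Minimizing $\mathcal J$ uses no knowledge of the dispersion law beyond an upper bound for $C_0$. For learners that do not know the law, the order $1/m$ cannot be improved uniformly over distributions.

To see this, take the fKdV soliton with $\kappa=1$ and the two laws $\omega_\epsilon$ and $\omega_{\epsilon/2}$, both covered by our proofs. Let $\epsilon=1$ with probability $1/m$, and $\epsilon=0$ otherwise. With probability at least $1/4$, all samples have $\epsilon=0$, where the laws agree. Their solutions differ by a fixed amount at $\epsilon=1$. Every learner thus has expected loss at least $c/m$ for one of them.

### 4.3 The influence of the spectral gap

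For fKdV with $\epsilon=0$ or $1$, the condition $\kappa_->0$ is unnecessary. Indeed, $\theta$ is then an odd polynomial, so $z^{-1}\sinh\theta$ is entire and $X$ is regular at zero by (13). The bounds of Section 3.1 do not involve $\kappa_-$. The construction therefore works with one contour around $[-\kappa_+,\kappa_+]$.

For every order strictly between 0 and 1, the conclusion fails without the gap.

**Theorem 3.** *Fix $0<\epsilon<1$. Suppose an FNO with Lipschitz activation has depth and size at most $s$, and parameters bounded by $e^s$. If its uniform error on all fKdV multi-solitons with $\kappa_j\in(0,\kappa_+]$ is at most $\delta$, then $s\ge c\,\delta^{-1/80}$ for small $\delta$. Here the constants may depend on $\epsilon$.*

*Proof.* We construct exponentially close inputs whose outputs are algebraically far apart.

*Solitons from measures.* We use the finite form of Marchenko's parametrization [17]. Let $\rho=\sum_j\rho_j\delta_{\mu_j}$ be a positive measure of mass $\lambda\le\kappa_+^2/2$, with distinct $|\mu_j|\in(0,\kappa_+/2]$. Put
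$$\mu=\operatorname{diag}(\mu_j),\quad b_j=\sqrt{\rho_j},\quad H=\mu^2+bb^T,\quad F(z)=b^T(z^2-\mu^2)^{-1}b.$$
The eigenvalues $\kappa_j^2$ of $H$ strictly interlace the $\mu_j^2$ and lie in $(0,\kappa_+^2]$. Define
$$f(z)=\prod_j\frac{z-\mu_j}{z+\kappa_j}=1-\sum_j\frac{v_j}{z+\kappa_j}.$$
Then
$$f(z)f(-z)=(1-F)^{-1}=1+b^T(z^2-H)^{-1}b.$$
Its residue $v_jf(\kappa_j)$ at $\kappa_j$ is positive. Set $(a_j^\circ)^2=v_j/f(\kappa_j)$ and $\psi_j^\circ=v_j/a_j^\circ$. Then $(I+A^\circ)\psi^\circ=a^\circ$, so $f$ is the function (17) of a multi-soliton at $(0,0)$.

Let $W=f_x/f$. At $(0,0)$ it vanishes at infinity and has at most simple poles at the $\mu_j$. The Wronskian identity gives $W(z)-W(-z)=2zF(z)$, so
$$W(z)=\sum_j\frac{\rho_j}{z-\mu_j}.$$
For general $x$, expand $W=\sum_km_k(x)z^{-k-1}$ in the Riccati equation $W_x+W^2-2zW+q=0$. We find
$$q=2m_0,\qquad m_k'=2m_{k+1}-\sum_{i+j=k-1}m_im_j.$$
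Thus $q_0^{(k)}(0)$ is a universal polynomial in the moments of $\rho$ through order $k$.

Next, (15) gives $q_t=4\sum_j\omega_\epsilon(\kappa_j)(\psi_j^2)_x$. At $(0,0)$,
$$G_x=G\,(W(z)+W(-z))=2b^T(z^2-H)^{-1}\mu b.$$
Comparing residues with (18) yields
$$q_t(0,0)=-4^{2+\epsilon}b^TH^{1+\epsilon}\mu b=-4^{2+\epsilon}\int\varphi\,d\rho+O(\lambda^2),\tag{21}$$
where $\varphi(y)=y|y|^{2+2\epsilon}$. The remainder is uniform in the number of atoms. Indeed, a Lipschitz function of symmetric matrices has the same Lipschitz constant in the Hilbert–Schmidt norm, and $\|bb^T\|_{\rm HS}=\lambda$.

*Choice of two measures.* Let $\mathcal E_n$ be the best uniform error for $\varphi$ on $[-\kappa_+/2,\kappa_+/2]$ by polynomials of degree $n$. Since $\varphi$ is not a polynomial, some tenth finite difference of it is nonzero. Shrink that stencil towards zero by a small factor $h$. By homogeneity the difference has modulus at least $ch^5$.

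For the best polynomial, Bernstein's inequality bounds the same difference by $C(hn)^{10}$. Taking $h=c'n^{-2}$ with $c'$ small gives $\mathcal E_n\ge cn^{-10}$.

Form the divided difference on $n+2$ Chebyshev alternation points, and normalize its positive and negative parts to probability measures. They have equal moments through order $n$, while their integrals of $\varphi$ differ by $2\mathcal E_n$. Perturb the nodes and recompute the weights so that the moduli of the nodes are distinct and nonzero. The moments still agree, and for a small perturbation the integrals still differ by at least $\mathcal E_n$.

Multiply both measures by $\lambda=c'n^{-10}$ with $c'$ small, and let $q,\tilde q$ be the resulting solutions.

*Comparison.* The initial profiles agree to order $n$ at zero. By Section 3.1, they are uniformly bounded and holomorphic in a fixed strip. Mapping the strip to a disc and applying Schwarz's lemma gives
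$$\sup_{[-L,L]}|q_0-\tilde q_0|\le Ce^{-cn}.$$
By (21), $|q_t-\tilde q_t|(0,0)\ge cn^{-20}$. The bound on $q_{tt}$ in (16) then gives $\sup_D|q-\tilde q|\ge cn^{-40}$.

The FNO has Lipschitz constant at most $e^{Cs^2}$. Hence
$$cn^{-40}\le2\delta+Ce^{Cs^2-cn}.$$
Taking $n$ to be a small constant multiple of $\delta^{-1/40}$ proves the theorem. ∎

### 4.4 The influence of the shape of the fNLS spectrum

**Proposition 4.** *Fix $0<\epsilon\le1$ and the fNLS law (1). If the eigenvalues may range over a disc, then there is $\delta_0>0$ such that every FNO has uniform error at least $\delta_0$ on the two-solitons.*

*Proof.* Let $z$ be the centre of the disc and $\eta=\operatorname{Re}z$. In (3) take $b_1=b_2=1$, $z_1=z$ and $z_2=z+he^{i\phi}$. As $h\downarrow0$, uniformly on $D$,
$$\frac{y_2}{he^{i\phi}}\longrightarrow\frac{v_1}{2\eta}+(x+td_\phi)(I-P_1)\sigma_3v_1,\qquad d_\phi=\partial_z\omega_\epsilon+e^{-2i\phi}\partial_{\bar z}\omega_\epsilon.$$
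The limit has a nonzero component along $v_1$, so the solutions converge uniformly to a function $q^\phi$. Its initial profile is independent of $\phi$.

Expanding (3) at $x=0$ gives
$$q_t^\phi(0,0)=8i\eta\operatorname{Im}(\omega_\epsilon+\eta d_\phi).$$
This depends on $\phi$, because $\partial_{\bar z}\omega_\epsilon=\epsilon\omega_\epsilon/(2\bar z)\ne0$. Thus two sequences of inputs have the same limit while their outputs have different limits. Every FNO is continuous in the uniform norm, so its error is at least half the distance between those limits. ∎

## 5 Conclusions and discussions

We have extended the numerical one-soliton mappings of [6] to mappings of both the fractional order and the initial profile, with proved error bounds. For fKdV multi-solitons, positive fmKdV multi-solitons and fsineG multi-kinks, the network size is polylogarithmic in $1/\delta$ and independent of the number of solitons. For the other classes it grows polynomially with that number. Loss minimization attains the optimal sample rate up to logarithms. A spectral gap at zero is needed for fKdV when $0<\epsilon<1$, although it is not needed at $\epsilon=0,1$.

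These results are analytical, and no numerical experiments were performed. The construction assumes exact inputs, averages and arithmetic, and it uses large weights. Theorem 2 applies to any trained network satisfying (4), but it does not show that a particular optimizer reaches a small loss. The exponents 4, 9 and $1/80$ have not been optimized. Solutions with radiation are not covered.
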